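\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{B_2^n}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The Sharp Form of Khachiyan's Ellipsoid Inequality\\ for Approximate Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $w(K)$ for the largest volume of an ellipsoid inside a convex body $K\subset\R^n$. Suppose that an inscribed ellipsoid has volume at least $\alpha e^{1-\alpha}w(K)$, where $1\le\alpha\le2$, and that its center lies on the boundary of a closed halfspace $H$. We show that
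\[
 w(K\cap H)\le\frac\alpha2\,e^{1-\alpha/2}\,w(K).
\]
For every $\alpha$ this is the best dimension-independent factor. The case $\alpha=1$ is Khachiyan's conjecture, proved by Zhou, Zou, and Liu. Uniform contraction persists exactly as long as the relative volume exceeds $2/e$. We also determine the optimal factor, for every accuracy, in each dimension $n\ge7$, and show that the resulting formula fails for $2\le n\le5$.

\medskip\noindent The proof passes through two inequalities that are sharp in every dimension $n\ge2$. One bounds the volume of an inscribed ellipsoid by the displacement of its center, measured in its own norm. The other bounds the effect of a cut that meets a given dilate of the John ellipsoid. Each contains Zhou's fixed-dimensional central-cut bound as a special case.
\end{abstract}

\noindent\textbf{Keywords:} John ellipsoid; Khachiyan's inequality; approximate center; shallow cut; method of inscribed ellipsoids.

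\section{Main results and proof strategy}\label{sec:intro}

The method of inscribed ellipsoids cuts a convex body through the center of a large inscribed ellipsoid. For the exact maximizer, the optimal contraction factor is known. It is $\sqrt e/2$ uniformly in the dimension, by Zhou, Zou, and Liu \cite{ZZL}, and $\frac12(\frac n{n-1})^{(n-1)/2}$ in dimension $n\ge2$, by Zhou \cite{Zhou}. An algorithm, however, finds only an ellipsoid of nearly maximal volume, and neither paper covers that case. We determine the optimal factor as a function of the accuracy.

Let $J(K)$ be the maximum-volume ellipsoid in a convex body $K\subset\R^n$, with center $c(K)$ and volume $w(K)$. For sets with empty interior put $w=0$. For $0<\gamma\le1$, an ellipsoid $E\subset K$ is \emph{$\gamma$-maximal} if $\vol(E)\ge\gamma w(K)$. Define
\[
 \Phi_n(\gamma)=\sup\frac{w(K\cap H)}{w(K)},
\]
where $K$ ranges over convex bodies in $\R^n$ and $H$ over closed halfspaces whose boundary contains the center of a $\gamma$-maximal ellipsoid of $K$.

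All our bounds are expressed through the functions
\begin{equation}\label{eq:V}
 V_n(\alpha)=\alpha\left(\frac{n+1-2\alpha}{n-1}\right)^{(n-1)/2}
 \quad\Bigl(n\ge2,\ 0<\alpha<\frac{n+1}2\Bigr),
 \qquad V_\infty(\alpha)=\alpha e^{1-\alpha}\quad(\alpha>0).
\end{equation}
Each increases strictly from $0$ to $1$ on $(0,1]$ and then decreases strictly to $0$. Moreover $V_n\le V_\infty$, and $V_n\to V_\infty$ locally uniformly. For $2\le n\le\infty$, let $\alpha_n(\gamma)$ be the solution of $V_n(\alpha)=\gamma$ with $\alpha\ge1$, and put
\[
 \Psi_n(\gamma)=V_n\bigl(\min\{1,\alpha_n(\gamma)/2\}\bigr).
\]

\begin{theorem}[Approximate centers]\label{thm:main}
Let $0<\gamma\le1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sup_{n\ge1}\Phi_n(\gamma)=\Psi_\infty(\gamma)$. This number is less than one if and only if $\gamma>2/e$.
\item For every $n\ge7$ we have $\Phi_n(\gamma)=\Psi_n(\gamma)$, and a simplex attains this value.
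\end{enumerate}
\end{theorem}

Part (b) needs a restriction on the dimension, since $\Phi_n\ne\Psi_n$ for $2\le n\le5$ (Proposition~\ref{prop:low}). We do not decide the case $n=6$. The next two results, on which the theorem rests, have no such restriction.

\begin{theorem}[Displacement bound]\label{thm:displacement}
Let $n\ge2$ and let $E\subset K$ be an ellipsoid with center $a$. Let $\rho\ge0$ be the length of $c(K)-a$ in the norm with unit ball $E-a$. Then
\[
 \vol(E)\le V_n\Bigl(\frac1{1+\rho}\Bigr)w(K).
\]
Equality is attained for every $n$ and every $\rho$.
\end{theorem}

\begin{theorem}[Off-center cuts]\label{thm:shallow}
Let $n\ge2$ and $0\le\tau\le1$. If the boundary of a closed halfspace $H$ meets $c(K)+\tau(J(K)-c(K))$, then
\[
 w(K\cap H)\le V_n\Bigl(\frac{1+\tau}2\Bigr)w(K).
\]
Equality is attained for every $n$ and every $\tau$.
\end{theorem}

The constant of \cite{Zhou} is $V_n(1/2)$. It corresponds to $\rho=1$ in the first statement and to $\tau=0$ in the second.

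The proof of Theorem~\ref{thm:main} separates two questions. The first is how far the center of a $\gamma$-maximal ellipsoid can be from $c(K)$. The second is how much a cut at that distance can retain. Nothing is lost by treating them separately, because one family of ellipsoids in a simplex is extremal for both.

\paragraph{Organization of the proof.}
Sections~\ref{sec:lift} and~\ref{sec:shallow} prove the inequalities in Theorems~\ref{thm:displacement} and~\ref{thm:shallow}. Section~\ref{sec:center} locates approximate centers and completes the upper bounds. Section~\ref{sec:sharp} gives the extremal examples, and Section~\ref{sec:consequences} draws consequences. The proofs of the lemmas are deferred to Section~\ref{sec:proofs}. Section~\ref{sec:history} discusses earlier work and the remaining questions.

\section{The displacement bound from a lifted quadratic form}\label{sec:lift}

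\subsection{Normalization and contact points}
All statements are affinely invariant, so we assume throughout that $J(K)=\B$. We write ellipsoids as $\E(a,A)=a+A\B$ with $A$ symmetric and positive definite. Then $\vol(\E(a,A))/w(K)=\det A$ and $\rho=\|A^{-1}a\|$.

By John's theorem \cite{John,Ball92}, there are finitely many unit vectors $u_i$ and weights $c_i>0$ such that $u_i^\top x\le1$ for all $x\in K$ and
\begin{equation}\label{eq:john}
 \sum_ic_iu_i=0,\qquad\sum_ic_iu_iu_i^\top=I,\qquad\sum_ic_i=n.
\end{equation}
An inclusion $\E(a,A)\subset K$ therefore implies
\begin{equation}\label{eq:feasible}
 \|Au_i\|\le1-a^\top u_i\qquad\text{for all }i.
\end{equation}

\subsection{Two ingredients}
The first ingredient is a standard determinant inequality, stated for the contact vectors and for their lifts to $\R^{n+1}$; see Ball \cite{Ball89,Ball91}. The determinant of a quadratic form means that of its symmetric matrix.

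\begin{lemma}[Determinant bounds]\label{lem:det}
For $A\succ0$ we have $\log\det A\le\sum_ic_i\log\|Au_i\|$. For a positive definite quadratic form $G$ on $\R\times\R^n$ we have
\begin{equation}\label{eq:lifted}
 \log(n\det G)\le\frac{n+1}n\sum_ic_i\log\Bigl(\frac n{n+1}G(1,u_i)\Bigr).
\end{equation}
\end{lemma}

The second will replace the logarithms in~\eqref{eq:lifted} by an affine function of $u_i$, whose weighted sum is known from~\eqref{eq:john}.

\begin{lemma}[Exponential majorant]\label{lem:exp}
For $\sigma>0$ and $x\ge0$,
\[
 x^2+(2-\sigma)x(1-x)+e^{-\sigma}(1-x)^2\le e^{\sigma(x-1)}.
\]
\end{lemma}

\subsection{From the lifted form to the volume bound}
\begin{proof}[Proof of the inequality in Theorem~\ref{thm:displacement}]
Let $E=\E(a,A)$. The case $\rho=0$ is the maximality of $\B$. For $\rho>0$ put
\[
 \alpha=\frac1{1+\rho},\qquad\beta^2=\frac{n+1-2\alpha}{n-1},\qquad
 \sigma=2-\frac{2\alpha}{\beta^2},\qquad b=\frac a{1-\alpha},\qquad t_i=b^\top u_i.
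\]
Then $\alpha<1<\beta$, so $\sigma>0$. Also $\|A^{-1}b\|=1/\alpha$. By Cauchy--Schwarz and~\eqref{eq:feasible},
\[
 \alpha t_i\le\|Au_i\|\le1-(1-\alpha)t_i.
\]
Hence
\begin{equation}\label{eq:t}
 t_i\le1,\qquad\|Au_i\|^2-\alpha^2t_i^2\le(1-t_i)\bigl(1+(2\alpha-1)t_i\bigr).
\end{equation}

Define quadratic forms on $\R^2$ and on $\R\times\R^n$ by
\begin{align*}
 q(r,t)&=\frac{\beta^2}{n+1}\Bigl((r-t)^2+\frac{e^{-\sigma}}n(r+nt)^2\Bigr),\\
 G(r,u)&=\|Au\|^2-\alpha^2(b^\top u)^2+q(r,b^\top u).
\end{align*}
The form $q$ is positive definite with determinant $\beta^4e^{-\sigma}/n$. Completing the square gives $q=q_0(r+kt)^2+q_1t^2$, with $q_0,q_1>0$ and $q_0q_1=\det q$. Thus
\[
 G(r,u)=q_0(r+kb^\top u)^2+u^\top A\bigl(I+(q_1-\alpha^2)(A^{-1}b)(A^{-1}b)^\top\bigr)Au.
\]
The middle matrix has eigenvalues $q_1/\alpha^2,1,\ldots,1$. So $G$ is positive definite and
\begin{equation}\label{eq:detG}
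 n\det G=\alpha^{-2}\beta^4e^{-\sigma}(\det A)^2.
\end{equation}

Now let $x_i=n(1-t_i)/(n+1)$, which is nonnegative by~\eqref{eq:t}. Direct substitution gives
\[
 1+(2\alpha-1)t_i=2\alpha(1-x_i)+\frac{n-1}n\beta^2x_i,\qquad
 \frac n{n+1}q(1,t_i)=\beta^2\Bigl(\frac{x_i^2}n+e^{-\sigma}(1-x_i)^2\Bigr).
\]
By~\eqref{eq:t} and Lemma~\ref{lem:exp},
\[
 \frac n{n+1}G(1,u_i)\le\beta^2\bigl(x_i^2+(2-\sigma)x_i(1-x_i)+e^{-\sigma}(1-x_i)^2\bigr)
 \le\beta^2e^{\sigma(x_i-1)}.
\]
Since $\sum_ic_it_i=0$, we have $\frac{n+1}n\sum_ic_i(x_i-1)=-1$. Inequality~\eqref{eq:lifted} therefore yields $n\det G\le\beta^{2(n+1)}e^{-\sigma}$. Comparing with~\eqref{eq:detG} gives $\det A\le\alpha\beta^{n-1}=V_n(\alpha)$.
\end{proof}

An ellipsoid on one side of a central cut has $\rho\ge1$. This argument therefore already recovers the upper bounds of \cite{ZZL,Zhou}.

\section{Extension to off-center cuts}\label{sec:shallow}

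If the retained halfspace contains the origin in its interior, an ellipsoid in it may have small displacement. It is then thin in the direction of the cut, and we use its width instead.

\subsection{A boosted certificate}
Fix a unit vector $v$ and a number $\mu\in(-1,1)$, and put
\[
 s_i=v^\top u_i,\qquad D=vv^\top+\sqrt{1-\mu^2}\,(I-vv^\top).
\]
The vector $(1-\mu s_i,\,Du_i-\mu v)$ is a Lorentz boost of $(1,u_i)$. Boosted contact directions were used for central cuts in \cite{Zhou}.

\begin{lemma}[Boosted certificate]\label{lem:boost}
Let $\E(a,A)\subset K$, let $\phi_i\ge0$, and set $W=\sum_ic_i\phi_i(Du_i-\mu v)u_i^\top$. For every orthogonal matrix $O$,
\[
 \tr(OAW^\top)\le\sum_ic_i\phi_i(1-\mu s_i)(1-a^\top u_i).
\]
In particular, the right-hand side is at least $n|\det A\det W|^{1/n}$.
\end{lemma}

Constant weights give the estimate needed in this section.

\begin{lemma}[Width bound]\label{lem:width}
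Let $n\ge2$, $\E(a,A)\subset K$, $\ell=\|Av\|$, and $m=a^\top v$. Then $\ell+|m|<n$ and
\[
 \det A\le\ell\left(\frac{(n-\ell)^2-m^2}{(n-1)^2}\right)^{(n-1)/2}.
\]
\end{lemma}

\subsection{Combining displacement and width}
\begin{proof}[Proof of the inequality in Theorem~\ref{thm:shallow}]
There is a unit vector $v$ with $H\subset\{x:v^\top x\ge-\tau\}$. Let $\E(a,A)\subset K\cap H$. In the notation of Lemma~\ref{lem:width} we have $m\ge\ell-\tau$. Put $\alpha=(1+\tau)/2$, so that $\tau\le\alpha\le1$.

Suppose that $\ell\ge\alpha$. Since $m=(A^{-1}a)^\top Av\le\rho\ell$, we get $1+\rho\ge2-\tau/\alpha=1/\alpha$. Theorem~\ref{thm:displacement} gives $\det A\le V_n(\alpha)$.

Suppose that $\ell<\alpha$. Lemma~\ref{lem:width} gives
\[
 \det A\le g(\ell):=\ell\left(\frac{(n-\ell)^2-(\ell-\tau)_+^2}{(n-1)^2}\right)^{(n-1)/2}.
\]
The logarithmic derivative of $g$ is $\frac1\ell-\frac{n-1}{n-\ell}$ on $(0,\tau)$ and $\frac1\ell-\frac{n-1}{n+\tau-2\ell}$ on $(\tau,\alpha)$. In both expressions the first term is at least one and the second is at most one. Hence $g(\ell)\le g(\alpha)=V_n(\alpha)$.
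\end{proof}

\section{Locating an approximate center}\label{sec:center}

We now bound $\det A$ in terms of the Euclidean length of $a$. For $y<1$ define
\begin{equation}\label{eq:h}
 h(y)=\int_0^1\frac{r\,dr}{1-ry},\qquad\text{so that}\qquad\log(1-y)=-y-y^2h(y).
\end{equation}
The function $h$ is positive and increasing. On $[0,1)$ it equals $\sum_{j\ge0}y^j/(j+2)$.

\subsection{The dimension-independent bound}
\begin{proposition}\label{prop:center-free}
If $n\ge1$, $\E(a,A)\subset K$, and $\tau=\|a\|$, then $\det A\le V_\infty(1+\tau)$.
\end{proposition}
\begin{proof}
The numbers $y_i=a^\top u_i$ lie in $[-\tau,1)$, with $\sum_ic_iy_i=0$ and $\sum_ic_iy_i^2=\tau^2$. By Lemma~\ref{lem:det} and~\eqref{eq:feasible},
\[
 \log\det A\le\sum_ic_i\log(1-y_i)=-\sum_ic_iy_i^2h(y_i)\le-\tau^2h(-\tau)=\log(1+\tau)-\tau.\qedhere
\]
\end{proof}

\subsection{Third moments of the contact points}
To replace $V_\infty$ by $V_n$, we apply Lemma~\ref{lem:boost} with weights that are affine in $s_i$. This brings in the third-moment matrices
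\[
 T(f)=\sum_ic_i(f^\top u_i)u_iu_i^\top\qquad(f\in\R^n).
\]
Put
\begin{equation}\label{eq:X}
 X=T(v)+\frac1nI-\mu vv^\top,\qquad\nu=1-\mu,\qquad\Delta=\nu-v^\top Xv.
\end{equation}
Let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of $X$. When $K$ is a regular simplex and $v$ is an outer facet normal, $X=\nu vv^\top$ and $\Delta=0$. The next lemma compares the general case with this one.

\begin{lemma}[Spectral constraints]\label{lem:spectral}
Let $n\ge7$ and $0<\mu\le1/5$. Then
\[
 \Delta\ge0,\qquad\tr X=\nu,\qquad\tr(X^2)\le\nu^2+2\mu\Delta,\qquad
 \sum_j(\lambda_j)_+^2\le1,\qquad\lambda_1\le\nu.
\]
If $\mu\le1/23$, then also $\Delta\le\frac{23}2(\nu-\lambda_1)$.
\end{lemma}

For $n\ge7$ and $0<\tau\le1$ we use the parameters
\begin{equation}\label{eq:parameters}
 \mu=\frac\tau{n-1-\tau},\qquad
 \kappa=\frac1\nu-\frac1{1+\tau}=\frac\tau{n-1-2\tau}+\frac\tau{1+\tau}.
\end{equation}
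They satisfy $\mu\le1/5$ and $\kappa\le3/4$. We also abbreviate
\begin{equation}\label{eq:omega}
 \omega=\kappa\nu=\frac{\tau+\mu}{1+\tau}=\frac{\mu(n-\tau)}{1+\tau},\qquad
 \eta=\frac\tau{2\omega},\qquad\zeta=\sqrt{1-\nu^2}.
\end{equation}

\begin{lemma}[Scalar bounds]\label{lem:scalar}
Let $n\ge7$. If $0<\tau\le1/4$, then $h(\omega)\le\eta+1/14$. If $1/4\le\tau\le1$, then $h(\kappa\zeta)\le\eta$.
\end{lemma}

\subsection{The bound in a fixed dimension}
\begin{proposition}\label{prop:center}
If $n\ge7$, $\E(a,A)\subset K$, and $\tau=\|a\|\le1$, then $\det A\le V_n(1+\tau)$.
\end{proposition}
\begin{proof}
We may assume $\tau>0$. Take $v=-a/\tau$ and the parameters above.

\emph{The certificate.} The weights $\phi_i=1-\kappa(s_i+1/n)$ are at least $1-\frac34\cdot\frac87>0$. By~\eqref{eq:john} we have $\sum_ic_i\phi_iu_i=-\kappa v$. Since $Dv=v$, the matrix of Lemma~\ref{lem:boost} is $W=D(I-\kappa X)$. The matrix $I-\kappa X$ is positive definite, because $\kappa\lambda_1\le\omega<1$.

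The sums $\sum_ic_is_i^k$ for $k=0,1,2,3$ equal $n$, $0$, $1$, and $1-\frac1n-\Delta$. Therefore
\[
 \sum_ic_i\phi_i(1-\mu s_i)(1+\tau s_i)
 =n-\mu\tau-\kappa\nu(1+\tau)-\kappa\mu\tau\Delta
 =n\nu-\kappa\mu\tau\Delta.
\]
The last step uses $\kappa\nu(1+\tau)=\mu(n-\tau)$. Lemma~\ref{lem:boost} and $1-y\le e^{-y}$ give
\begin{equation}\label{eq:certificate}
 (1-\mu^2)^{(n-1)/2}\det(I-\kappa X)\det A\le\nu^ne^{-\kappa\mu\tau\Delta/\nu}.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
 \Sigma:=\sum_j\lambda_j^2h(\kappa\lambda_j)\le\nu^2h(\omega)+2\mu\eta\Delta.
\end{equation}
Granting this, \eqref{eq:h} and $\tr X=\nu$ give
\[
 \log\det(I-\kappa X)=-\omega-\kappa^2\Sigma\ge\log(1-\omega)-\frac{\kappa\mu\tau\Delta}\nu.
\]
The terms containing $\Delta$ now cancel in~\eqref{eq:certificate}. As $1-\omega=\nu/(1+\tau)$, we obtain
\[
 \det A\le(1+\tau)\Bigl(\frac{1-\mu}{1+\mu}\Bigr)^{(n-1)/2}=V_n(1+\tau).
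\]

\emph{Proof of~\eqref{eq:claim} for $\tau\le1/4$.} Here $\mu\le1/23$. Put $\delta=\nu-\lambda_1\ge0$. We have $\lambda_1>0$ because $\tr X>0$, and $h'\ge1/3$ on $[0,1)$. Hence $h(\kappa\lambda_1)\le h(\omega)-\kappa\delta/3$. By Lemmas~\ref{lem:spectral} and~\ref{lem:scalar},
\[
 \Sigma\le h(\kappa\lambda_1)(\nu^2+2\mu\Delta)
 \le\nu^2h(\omega)+2\mu\eta\Delta+\Bigl(\frac{23}{14}\mu-\frac{\nu\omega}3\Bigr)\delta.
\]
The last bracket is negative, since~\eqref{eq:omega} gives $\nu\omega/(3\mu)\ge\frac{22}{23}\cdot\frac95>\frac{23}{14}$.

\emph{Proof of~\eqref{eq:claim} for $\tau\ge1/4$.} Note that $\zeta\le3/5<\nu$. The function
\[
 \Theta(y)=y\bigl(h(\kappa\sqrt y)-h(\kappa\zeta)\bigr)
\]
is nonnegative on $[\zeta^2,\nu^2]$ and vanishes at $\zeta^2$. It is convex there by the series for $h$. Moreover,
\[
 \sum_{\lambda_j>\zeta}(\lambda_j^2-\zeta^2)\le\nu^2-\zeta^2.
\]
If the sum has at most one term, this follows from $\lambda_1\le\nu$. Otherwise the sum is at most $1-2\zeta^2=\nu^2-\zeta^2$. Bounding $\Theta$ by its chord, we get
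\[
 \Sigma-h(\kappa\zeta)\tr(X^2)\le\sum_{\lambda_j>\zeta}\Theta(\lambda_j^2)\le\Theta(\nu^2).
\]
Thus $\Sigma\le\nu^2h(\omega)+2\mu\Delta\,h(\kappa\zeta)$, and Lemma~\ref{lem:scalar} gives~\eqref{eq:claim}.
\end{proof}

\subsection{Completion of the upper bounds}\label{sec:completion}
Let $\E(a,A)$ be $\gamma$-maximal and let $a\in\partial H$. In each part of Theorem~\ref{thm:main}, the upper bound is trivial when the relevant root $\alpha$ is at least $2$.

For part (a), suppose that $\alpha=\alpha_\infty(\gamma)<2$. Proposition~\ref{prop:center-free} gives $\|a\|\le\alpha-1$. For $n\ge2$, Theorem~\ref{thm:shallow} then gives
\begin{equation}\label{eq:all-n}
 \Phi_n(\gamma)\le V_n(\alpha/2)\le V_\infty(\alpha/2).
\end{equation}
For $n=1$ the retained fraction of the interval is at most $\alpha/2\le V_\infty(\alpha/2)$.

For part (b), suppose that $n\ge7$ and $\alpha=\alpha_n(\gamma)<2$. Assume first that $\|a\|>1$, and put $t=1/\|a\|$. By convexity, $\E(ta,(1-t)I+tA)\subset K$. By concavity of $\log\det$, this ellipsoid has relative volume at least $\gamma^t\ge\gamma>V_n(2)$. This contradicts Proposition~\ref{prop:center}. Hence $\|a\|\le1$, and the same proposition gives
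\begin{equation}\label{eq:location}
 \|a\|\le\alpha_n(\gamma)-1.
\end{equation}
Theorem~\ref{thm:shallow} now yields $\Phi_n(\gamma)\le V_n(\alpha/2)$.

\section{Sharpness via regular simplices}\label{sec:sharp}

For $n\ge2$, let $S_n$ be a regular simplex circumscribed about $\B$, with $-e_1$ as one outer facet normal. Symmetry and uniqueness give $J(S_n)=\B$. The other unit facet normals have first coordinate $1/n$. Thus $te_1+\diag(\alpha,\beta,\ldots,\beta)\B$ lies in $S_n$ exactly when
\begin{equation}\label{eq:simplex}
 \alpha-t\le1,\qquad t+\sqrt{\alpha^2+(n^2-1)\beta^2}\le n.
\end{equation}
For $0<\alpha<(n+1)/2$, let $E_\alpha$ be this ellipsoid with
\[
 t=\alpha-1,\qquad\beta^2=\frac{n+1-2\alpha}{n-1}.
\]
The square root in~\eqref{eq:simplex} is then $n+1-\alpha$, so both conditions hold with equality. The relative volume of $E_\alpha$ is $V_n(\alpha)$, and its first coordinate ranges over $[-1,2\alpha-1]$. The member $E_{1/2}$ is the known extremal ellipsoid for central cuts \cite{TKE,Kha,ZZL,Zhou}.

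\begin{proof}[Completion of the proofs of Theorems~\ref{thm:main}--\ref{thm:shallow}]
For $\alpha\le1$, the ellipsoid $E_\alpha$ has $\rho=1/\alpha-1$. This gives equality in Theorem~\ref{thm:displacement}. The halfspace $\{x_1\le\tau\}$ contains $E_{(1+\tau)/2}$, which gives equality in Theorem~\ref{thm:shallow}.

Now let $\alpha=\min\{2,\alpha_n(\gamma)\}$. Then $E_\alpha$ is $\gamma$-maximal. Its center lies on the boundary of $\{x_1\le\alpha-1\}$, and this halfspace contains $E_{\alpha/2}$. Hence
\begin{equation}\label{eq:lower}
 \Phi_n(\gamma)\ge\Psi_n(\gamma)\qquad(n\ge2),
\end{equation}
which completes part (b) of Theorem~\ref{thm:main}. Locally uniform convergence of $V_n$ and strict monotonicity of $V_\infty$ on $[1,\infty)$ imply $\alpha_n(\gamma)\to\alpha_\infty(\gamma)$. So $\Psi_n(\gamma)\to\Psi_\infty(\gamma)$, which completes part (a). The threshold is $V_\infty(2)=2/e$.
\end{proof}

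In low dimensions, an ellipsoid centered at $e_1$ does better by not touching the facet $x_1=-1$.

\begin{proposition}\label{prop:low}
For $2\le n\le5$ there is a $\gamma$ with $\Psi_n(\gamma)<\Phi_n(\gamma)=1$.
\end{proposition}
\begin{proof}
Take $t=1$ and $\alpha^2+(n^2-1)\beta^2=(n-1)^2$. On this arc, $\alpha\beta^{n-1}$ has its unique maximum at $\alpha=(n-1)/\sqrt n$. Call the maximum value $\gamma$. For $n\le5$ the maximizer is less than $2$, so the ellipsoid satisfies~\eqref{eq:simplex}. The cut $\{x_1\le1\}$ through its center retains all of $\B$. Hence $\Phi_n(\gamma)=1$.

It remains to see that $\alpha_n(\gamma)<2$. For $n\le3$ this follows from $\alpha_n(\gamma)<(n+1)/2$. For $n=4,5$, the point $\alpha=2$ of the arc has value $V_n(2)$, so $\gamma>V_n(2)$.
\end{proof}

\section{Consequences of the sharp bounds}\label{sec:consequences}

\subsection{Bounds by powers of the accuracy}
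The earlier factor for approximate centers is $8/(9\gamma^2)$; see Section~\ref{sec:history}. Theorem~\ref{thm:main} gives the best constant for every power of $\gamma$.

\begin{corollary}\label{cor:power}
For $p\ge0$, the least constant $C_p$ such that $\Phi_n(\gamma)\le C_p\gamma^{-p}$ for all $n$ and $\gamma$ is
\[
 C_p=\frac12\Bigl(\frac{2p+2}{2p+1}\Bigr)^{p+1}.
\]
In particular $C_1=8/9$ and $C_2=108/125$, and $C_p>\sqrt e/2$ for every $p$.
\end{corollary}
\begin{proof}
We maximize $\gamma^p\Psi_\infty(\gamma)$. This is nondecreasing for $\gamma\le2/e$, so we may take $\gamma=V_\infty(\alpha)$ with $1\le\alpha\le2$. The product becomes $\frac12\alpha^{p+1}e^{p+1-(p+1/2)\alpha}$. Its unique maximizer is $\alpha=(2p+2)/(2p+1)>1$, and its value at $\alpha=1$ is $\sqrt e/2$.
\end{proof}

Thus $8/(9\gamma^2)$ improves to $8/(9\gamma)$, but no bound of the form $\frac{\sqrt e}2\gamma^{-p}$ is valid. Indeed, $\alpha_\infty(\gamma)=1+\sqrt{2(1-\gamma)}+O(1-\gamma)$ as $\gamma\to1$, so the cost of inaccuracy has square-root order:
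\[
 \Psi_\infty(\gamma)=\frac{\sqrt e}2\Bigl(1+\sqrt{\tfrac{1-\gamma}2}+O(1-\gamma)\Bigr).
\]

\subsection{Quantitative uniqueness of the John ellipsoid}
\begin{corollary}\label{cor:sandwich}
Let $n\ge2$, $J(K)=\B$, and let $E$ be $\gamma$-maximal. Let $\alpha^-\le1\le\alpha^+$ be the solutions of $V_n(\alpha)=\gamma$. If $\alpha^->1/2$, then $(2\alpha^--1)\B\subset E$. If $n\ge7$ and $\alpha^+<2$, then $E\subset(2\alpha^+-1)\B$. Both radii are optimal.
\end{corollary}
\begin{proof}
If the first inclusion fails, then $E\subset\{v^\top x\ge-\tau\}$ for some unit vector $v$ and some $0\le\tau<2\alpha^--1$. Theorem~\ref{thm:shallow} bounds the relative volume of $E$ by $V_n(\frac{1+\tau}2)<\gamma$, a contradiction.

For the second, write $E=\E(a,A)$. By~\eqref{eq:location}, $\|a\|\le\alpha^+-1$. It therefore suffices to show that the largest eigenvalue $\lambda$ of $A$ is at most $\alpha^+$. Squaring~\eqref{eq:feasible} and summing with weights $c_i$ gives $\tr(A^2)\le n+\|a\|^2$. If $\lambda>\alpha^+$, the squares of the other eigenvalues sum to at most $n+(\lambda-1)^2-\lambda^2=n+1-2\lambda$. The arithmetic--geometric mean inequality then gives $\det A\le V_n(\lambda)<\gamma$, a contradiction.

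Optimality follows because $(2\alpha^\pm-1)e_1$ is a boundary point of $E_{\alpha^\pm}$.
\end{proof}

\section{Proofs of the supporting results}\label{sec:proofs}

The only geometric inputs in this section are~\eqref{eq:john} and~\eqref{eq:feasible}.

\subsection{The determinant bounds and the exponential majorant}
\begin{proof}[Proof of Lemma~\ref{lem:det}]
Let $y_i$ be unit vectors and $d_i>0$ weights with $\sum_id_iy_iy_i^\top=I$. For $\Gamma\succ0$, Jensen's inequality in an eigenbasis gives
\[
 \log\det\Gamma=\sum_id_i\,y_i^\top(\log\Gamma)y_i\le\sum_id_i\log(y_i^\top\Gamma y_i).
\]
The first assertion is the case $y_i=u_i$, $d_i=c_i$, $\Gamma=A^2$. For the second, take $y_i=(1,\sqrt n\,u_i)/\sqrt{n+1}$ and $d_i=\frac{n+1}nc_i$, and let $\Gamma$ be the matrix of the form $G(\sqrt n\,r,u)$. Then $\det\Gamma=n\det G$ and $y_i^\top\Gamma y_i=\frac n{n+1}G(1,u_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
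The two sides have the same values at $0$ and $1$, and the same derivative $\sigma$ at $1$. By the remainder formula for Hermite interpolation, the right side exceeds the left by $\frac16\sigma^3e^{\sigma(\xi-1)}x(x-1)^2\ge0$ for some real $\xi$.
\end{proof}

\subsection{The boosted certificate and the width bound}
\begin{proof}[Proof of Lemma~\ref{lem:boost}]
We have
\[
 \|Du_i-\mu v\|^2=(s_i-\mu)^2+(1-\mu^2)(1-s_i^2)=(1-\mu s_i)^2.
\]
So Cauchy--Schwarz and~\eqref{eq:feasible} give $(Du_i-\mu v)^\top OAu_i\le(1-\mu s_i)(1-a^\top u_i)$. Summing with weights $c_i\phi_i$ proves the first assertion. For a suitable $O$, the trace is the sum of the singular values of $AW^\top$. This sum is at least $n|\det A\det W|^{1/n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Take $\phi_i=1$, so that $W=D$ and the right-hand side in Lemma~\ref{lem:boost} is $n+\mu m$. In an orthonormal basis beginning with $v$, choose $O$ so that $OA$ is upper triangular with positive diagonal. The first diagonal entry is $\ell$, and the others have geometric mean $\beta=(\det A/\ell)^{1/(n-1)}$. Hence
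\[
 \ell+\sqrt{1-\mu^2}\,(n-1)\beta-\mu m\le n\qquad(-1<\mu<1).
\]
Maximizing over $\mu$ gives $\sqrt{(n-1)^2\beta^2+m^2}\le n-\ell$, which implies both assertions.
\end{proof}

\subsection{The spectral constraints}
\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
Put $\theta=1-1/n$ and $P=I-vv^\top$, and let $f$ be a unit vector. The matrix $T(f)$ is symmetric and traceless, and $T(f)v=T(v)f$. Expanding with~\eqref{eq:john} gives
\[
 0\le\sum_ic_i\Bigl\|(f^\top u_i)u_i-T(f)u_i-\frac fn\Bigr\|^2=\theta-\|T(f)\|_F^2,
\]
where $\|\cdot\|_F$ is the Frobenius norm. The block of $T(f)$ on $v^\perp$ has trace $-v^\top T(f)v$, so its squared norm is at least $(v^\top T(f)v)^2/(n-1)$. Consequently
\begin{equation}\label{eq:third}
 \frac1\theta\bigl(v^\top T(v)f\bigr)^2+2\|PT(v)f\|^2\le\|T(f)\|_F^2\le\theta.
\end{equation}

\emph{The choice $f=v$.} This gives $v^\top T(v)v\le\theta$, that is, $\Delta\ge0$. The matrix $U=T(v)+I/n$ satisfies $\tr U=1$, $\|U\|_F\le1$, and $v^\top Uv=1-\Delta$. Since $X=U-\mu vv^\top$, we get $\tr X=\nu$ and
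\[
 \tr(X^2)\le1-2\mu(1-\Delta)+\mu^2=\nu^2+2\mu\Delta.
\]
From $X\preceq U$ and monotonicity of ordered eigenvalues, $\sum_j(\lambda_j)_+^2\le\|U\|_F^2\le1$.

\emph{The choice of a top eigenvector.} Let $Xf=\lambda_1f$, and put $\delta=\nu-\lambda_1$, $p=\|Pf\|^2$, and $z=\theta-\mu$. Then $T(v)f=(z-\delta)f+\mu(v^\top f)v$, and~\eqref{eq:third} reads
\[
 \frac{(\theta-\delta)^2}\theta(1-p)+2(z-\delta)^2p\le\theta.
\]
Discarding the terms in $\delta^2$ gives
\begin{equation}\label{eq:alignment}
 (2z^2-\theta)p\le\bigl(2(1-p)+4zp\bigr)\delta.
\end{equation}
We have $z\ge\frac67-\frac15=\frac{23}{35}$, and therefore
\[
 2z^2-\theta=z(2z-1)-\mu\ge\frac{23}{35}\cdot\frac{11}{35}-\frac15=\frac8{1225}>0.
\]
It follows that $\delta\ge0$.

Finally suppose that $\mu\le1/23$. Then $z\ge131/161$ and
\[
 \frac{2z^2-\theta}z=2z-1-\frac\mu z\ge\frac{101}{161}-\frac7{131}>\frac47.
\]
The right side of~\eqref{eq:alignment} is at most $4z\delta$, so $p\le7\delta$. Also
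\[
 \lambda_1-\lambda_n\le\sqrt2\,\|X\|_F\le\sqrt2\,(1+\mu)<\frac32.
\]
Since $v^\top Xv\ge\lambda_1-(\lambda_1-\lambda_n)p$, we conclude that $\Delta\le\delta+\frac32p\le\frac{23}2\delta$.
\end{proof}

\subsection{The scalar bounds}
\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
The series for $h$ gives $h(y)\le\bar h(y):=\frac12+\frac y{3(1-y)}$ on $[0,1)$. Since $n\ge7$,
\[
 \eta=\frac{(1+\tau)(n-1-\tau)}{2(n-\tau)}\ge\eta_0(\tau):=1+\frac\tau2-\frac4{7-\tau}.
\]

Let $\tau\le1/4$. On this range $\eta_0'\ge\frac12-\frac{64}{729}>\frac9{22}$, so $\eta\ge\frac37+\frac9{22}\tau$. On the other hand,
\[
 \frac\omega{1-\omega}=\frac{\tau(n-\tau)}{n-1-2\tau}\le\frac{27}{22}\tau.
\]
Hence $h(\omega)\le\frac12+\frac9{22}\tau\le\eta+\frac1{14}$.

Let $1/4\le\tau\le1$. From $\mu\le\tau/(6-\tau)$ we get
\[
 \zeta^2=\mu(2-\mu)\le\frac{\tau(12-3\tau)}{(6-\tau)^2}\le\frac9{25}\tau,
\]
the last inequality being equivalent to $(1-\tau)(8-3\tau)\ge0$. Bounding the concave function $\tau/(1+\tau)$ by its tangent at $1/2$ gives $\kappa\le\frac\tau4+\frac{1+4\tau}9$. Therefore
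\[
 \kappa\zeta\le y(\tau):=\frac{\sqrt\tau\,(4+25\tau)}{60}<1.
\]
The function $y$ is convex on $[1/4,1]$, since $60y''=\tau^{-3/2}(\frac{75}4\tau-1)$. As $\bar h$ is increasing and convex, $\bar h\circ y$ is convex, while $\eta_0$ is concave. It is thus enough to compare them at the endpoints:
\[
 \bar h(y(\tfrac14))=\frac12+\frac{41}{1317}<\frac12+\frac7{216}=\eta_0(\tfrac14),\qquad
 \bar h(y(1))=\frac12+\frac{29}{93}<\frac56=\eta_0(1).\qedhere
\]
\end{proof}

\section{Related work and further directions}\label{sec:history}

\subsection{Exact centers}
Tarasov, Khachiyan, and Erlikh \cite{TKE} introduced the method of inscribed ellipsoids and the example with limiting ratio $\sqrt e/2$. Khachiyan \cite{Kha} proved the factor $0.844\ldots$ and conjectured the optimal one. Zhou, Zou, and Liu \cite{ZZL} proved the conjecture using intermediate ellipsoids and trace inequalities. They listed three further problems: the constant in each dimension, stability, and approximate centers. Zhou \cite{Zhou} solved the first, and obtained an equality classification and stability estimates for exact central cuts. Theorem~\ref{thm:main} addresses the third.

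\subsection{Approximate centers}
Algorithms that compute $\gamma$-maximal ellipsoids of polytopes are analyzed in \cite{KT,Ans}, and Theorem~\ref{thm:main} applies directly to their output. The factor $8/(9\gamma^2)$ is used in a 2010 paper of Wada and Fujisaki, and the constant $8/9$ occurs already in \cite{TKE}. For both attributions we rely on \cite[Section~7.2]{ZZL}, where it is also noted that a version involving $\sqrt e/2$ would need a new argument. Corollary~\ref{cor:power} shows that neither $\sqrt e/2$ nor $0.844\ldots$ can simply be substituted for $8/9$.

\subsection{Sources of the method}
Lemma~\ref{lem:det} and the lifting of a John decomposition are classical tools from Ball's work on volume ratios \cite{Ball89,Ball91}. The closest argument to ours is that of \cite{Zhou}. It combines tilted weights, Lorentz-transformed contact directions, and a polar rotation, and Lemma~\ref{lem:boost} is a form of that certificate with free parameters. It also uses a lifted determinant inequality and Hermite interpolation, in order to estimate the certificate.

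The additional ingredients here are the form $G$ of Section~\ref{sec:lift}, which is built from the candidate ellipsoid and treats all dimensions and displacements at once, and the third-moment estimates of Lemma~\ref{lem:spectral}.

\subsection{Further directions}
We have not determined $\Phi_n$ for $2\le n\le6$. In these dimensions it is bounded by~\eqref{eq:all-n} and~\eqref{eq:lower}, which agree at $\gamma=1$. Dimension six is the only one in which the identity $\Phi_n=\Psi_n$ is undecided. There the coefficient $2z^2-\theta$ in~\eqref{eq:alignment} is negative for $\tau$ near one.

A second open problem is the optimal factor when the retained halfspace lies at a prescribed positive distance from $c(K)$ in the norm of $J(K)$. Theorem~\ref{thm:displacement} settles the corresponding problem only when the depth is measured in the norm of the new ellipsoid.

\end{document}
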